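\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{dmc}{$k$-Diverse Minimum s-t Cuts ($k$-DMC)}

\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dcov}{d_{\mathrm{cov}}}
\DeclareMathOperator{\dist}{dist}

\title{Finding Diverse Minimum s-t Cuts with a Single Minimum Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg, L\'opez Mart\'inez and Spieksma (ISAAC'23) proved that $k$ minimum $s$-$t$ cuts of a directed graph $G$ that maximize either the sum of their pairwise Hamming distances or the size of their union can be found in strongly polynomial time. Their proof minimizes a submodular function on a distributive lattice, and a later proof by Iwamasa et al.\ (ISAAC'25) optimizes convex costs of potentials on a poset. Both rest on a representation of the family of all minimum $s$-$t$ cuts. We give a short proof that needs no such representation: an optimal collection can be read off from one minimum cut in a graph made of $k$ copies of $G$ itself. The only outside result we use is that a minimum cut can be computed in strongly polynomial time. The same argument works for graphs with edge capacities, where minimum cuts may have different numbers of edges.
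\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges, and let $s,t\in V$ be distinct. An \emph{$s$-$t$ cut} is a set of edges that meets every path from $s$ to $t$. The \textsc{Minimum $s$-$t$ Cut} problem is to find an $s$-$t$ cut with as few edges as possible, which we call a \emph{mincut}. This paper concerns the version of the problem, due to de Berg, L\'opez Mart\'inez and Spieksma~\cite{BLS23}, in which several dissimilar mincuts are wanted.

\begin{dmc}
For a directed graph $G$, vertices $s$ and $t$, and a positive integer $k$, find a collection $C=(X_1,\dots,X_k)$ of mincuts, repetitions allowed, whose diversity $d(C)$ is as large as possible.
\end{dmc}

We consider the \emph{pairwise-sum} and \emph{coverage} measures of diversity,
\[
\dsum(C)=\sum_{1\le i<j\le k}|X_i\triangle X_j|
\qquad\text{and}\qquad
\dcov(C)=|X_1\cup\dots\cup X_k|,
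\]
where $\triangle$ denotes symmetric difference. The resulting problems are called \textsc{Sum-$k$-DMC} and \textsc{Cov-$k$-DMC}. The output lists $k$ cuts, so, as in~\cite{BLS23}, running times are measured in terms of $n$, $m$ and $k$.

\paragraph{Motivation.}
A diverse collection offers alternatives when one optimal cut turns out to be unusable for reasons outside the model. The known algorithms for finding such a collection first describe all mincuts by a lattice or a poset, and then solve a new optimization problem on that structure. We show that this detour can be avoided, which leaves a proof suitable for a first course on network flows.

\paragraph{Our results.}
In Section~\ref{sec:main} we give a new proof of the main theorem of~\cite{BLS23}.

\begin{theorem}\label{thm:main}
Both \textsc{Sum-$k$-DMC} and \textsc{Cov-$k$-DMC} have strongly polynomial algorithms. Each is solved by a single minimum cut computation in a graph with $kn$ vertices, in $O(k^2m+k^3n^3)$ time.
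\end{theorem}

The idea is as follows. Growing balls around $s$ shows that we may take the source sides of the cuts to be nested, $S_1\subseteq\dots\subseteq S_k$. An edge $(u,v)$ then lies in both cut $i$ and cut $j>i$ exactly when $u\in S_i$ and $v\notin S_j$. So we take $k$ copies of $G$ and charge for this overlap by an edge from $u$ in copy $i$ to $v$ in copy $j$. Making the edges inside the copies heavy forces each of the $k$ cuts to be minimum.

In Section~\ref{sec:weighted} we observe that the proof carries over to weighted graphs.

\paragraph{Related Work.}
The original proof~\cite{BLS23} shows that left-right ordered collections of mincuts form a distributive lattice, proves that the negated measures are submodular on it, and determines its join-irreducibles. Submodular function minimization then gives a running time of $O(k^5n^5)$. The same authors extended this method to other problems in~\cite{BLS25}.

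The closest work, and the simplest earlier proof we know of, is that of Iwamasa, Matsuda, Morihira and Sumita~\cite{IMMS25}. It has three stages.
\begin{enumerate}
\item[(a)] Represent the solutions by the ideals of a poset, with a map from edges to pairs of poset elements. For mincuts, such a poset is provided by the structure theorem of Picard and Queyranne~\cite{PQ80}, from the residual graph of a maximum flow.
\item[(b)] Translate $k$-tuples of ideals into integer potentials on the poset, and diversity into a convex cost of potential differences.
\item[(c)] Solve the potential problem, either as the dual of a minimum cost flow problem or by a minimum cut in $k$ copies of the digraph of the poset (Section~4.2 of their full version).
\end{enumerate}
Our graph is of the same kind as the second option in (c). Such layered graphs go back at least to Ishikawa~\cite{Ish03} and to Ahuja, Hochbaum and Orlin~\cite{AHO04}. Our contribution is to build the layers directly on $G$ and to optimize over \emph{all} nested cuts, minimum or not. Stages (a) and (b) then disappear: we need no flow in $G$, no poset and no convexity, and the layered graph is verified by one set identity. The gain is in simplicity. The framework of~\cite{IMMS25} also covers stable matchings, and its minimum cost flow version is faster than our algorithm, taking $O(n+(km)^{1+o(1)})$ time for $\dsum$.

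Three more ingredients have earlier sources. That mincuts can be put in order without changing edge multiplicities was shown in~\cite{BLS23}, by pairwise uncrossing. We prove it instead by the classical distance argument for packing cuts; see~\cite[Chapters~6 and~7]{Sch03}. Breaking ties between mincuts by scaling capacities is folklore. It is used, for example, by Dehaleesan et al.~\cite{DDFGM26}, who give a fixed-parameter algorithm for the minimum pairwise distance measure. For a survey of diverse solutions in general, see~\cite{EB26}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d$ is one of $\dsum$ and $\dcov$, the size of a mincut of $G$ is $\lambda$, and $[k]=\{1,\dots,k\}$. For a set $S$ of vertices in a directed graph, $\delta(S)$ is the set of edges $(u,v)$ with $u\in S$ and $v\notin S$.

A \emph{chain} is a sequence of vertex sets
\[
\{s\}\subseteq S_1\subseteq S_2\subseteq\dots\subseteq S_k\subseteq V\setminus\{t\}.
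\]
Its \emph{nested collection} is $(\delta(S_1),\dots,\delta(S_k))$. Every $\delta(S_i)$ is an $s$-$t$ cut, but it need not be a mincut.

The \emph{multiplicity} $\mu_e(C)$ of an edge $e$ in a collection $C=(X_1,\dots,X_k)$ is the number of indices $i$ with $e\in X_i$. Counting edge by edge shows that the multiplicities determine both measures:
\begin{equation}\label{eq:mult}
\dsum(C)=\sum_{e\in E}\mu_e(C)\bigl(k-\mu_e(C)\bigr),
\qquad
\dcov(C)=\sum_{e\in E}\min\{1,\mu_e(C)\}.
\end{equation}

The following textbook fact is the only result we use without proof.

\begin{theorem}[see~\cite{GT88}]\label{thm:mincut}
Given a directed graph with $n'$ vertices, $m'$ edges, nonnegative integer capacities and distinct vertices $a$ and $b$, one can find a vertex set $Z$ with $a\in Z$ and $b\notin Z$ that minimizes the total capacity of $\delta(Z)$, by a strongly polynomial algorithm running in $O(m'+(n')^3)$ time.
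\end{theorem}

\section{A One-Cut Algorithm for \texorpdfstring{Sum-$k$-DMC and Cov-$k$-DMC}{Sum-k-DMC and Cov-k-DMC}}\label{sec:main}

We first show that it suffices to search among nested collections. We then express their diversity through pairwise intersections (Section~\ref{sec:formula}) and optimize that expression by a minimum cut (Section~\ref{sec:graph}).

\begin{proposition}\label{prop:nest}
For every collection $C$ of $k$ mincuts there is a nested collection $\hat C$ of $k$ mincuts with the same multiplicities.
\end{proposition}

\begin{proof}
Give each edge $e$ the length $\mu_e(C)$, and let $\dist(v)\in\{0,1,2,\dots\}\cup\{\infty\}$ be the distance from $s$ to $v$. Every $s$-$t$ path meets all $k$ cuts of $C$, so $\dist(t)\ge k$. Hence the balls
\[
S_i=\{v\in V:\dist(v)<i\},\qquad i\in[k],
\]
form a chain. Let $\hat C$ be its nested collection. An edge $e=(u,v)$ lies in $\delta(S_i)$ exactly when $\dist(u)<i\le\dist(v)$. Since $\dist(v)\le\dist(u)+\mu_e(C)$, we get $\mu_e(\hat C)\le\mu_e(C)$. Therefore
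\begin{equation}\label{eq:count}
k\lambda\le\sum_{i=1}^k|\delta(S_i)|=\sum_{e\in E}\mu_e(\hat C)\le\sum_{e\in E}\mu_e(C)=k\lambda .
\end{equation}
Both inequalities must be tight. So every $\delta(S_i)$ is a mincut, and $\mu_e(\hat C)=\mu_e(C)$ for every $e$.
\end{proof}

Together with~\eqref{eq:mult}, this gives the following.

\begin{corollary}\label{cor:nest}
\textsc{Sum-$k$-DMC} and \textsc{Cov-$k$-DMC} each have an optimal solution that is nested.
\end{corollary}

\subsection{Proof of the Overlap Formula}\label{sec:formula}

Define two integers $\alpha,\beta$ and a set $P$ of pairs of indices by
\[
\begin{array}{llll}
\alpha=k-1, & \beta=2, & P=\{(i,j):1\le i<j\le k\} & \quad\text{if } d=\dsum,\\[3pt]
\alpha=1,   & \beta=1, & P=\{(i,i+1):1\le i<k\}    & \quad\text{if } d=\dcov.
\end{array}
\]

\begin{lemma}\label{lem:overlap}
Let $C=(X_1,\dots,X_k)$ be the nested collection of a chain $S_1,\dots,S_k$. For every edge $(u,v)$ and all $i\le j$,
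\begin{equation}\label{eq:key}
(u,v)\in X_i\cap X_j\iff u\in S_i\text{ and }v\notin S_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:overlap}
d(C)=\alpha\sum_{i=1}^k|X_i|-\beta\sum_{(i,j)\in P}|X_i\cap X_j| .
\end{equation}
\end{lemma}

\begin{proof}
The edge $(u,v)$ lies in both cuts exactly when $u\in S_i\cap S_j=S_i$ and $v\notin S_i\cup S_j=S_j$. This is~\eqref{eq:key}.

For $\dsum$, we obtain~\eqref{eq:overlap} by summing $|X_i\triangle X_j|=|X_i|+|X_j|-2|X_i\cap X_j|$ over all $i<j$. For $\dcov$, note that~\eqref{eq:key} gives $X_i\cap X_j\subseteq X_{j-1}\cap X_j$ whenever $i<j$. So for $j\ge2$ the cut $X_j$ adds exactly $|X_j|-|X_{j-1}\cap X_j|$ edges to $X_1\cup\dots\cup X_{j-1}$, and~\eqref{eq:overlap} follows.
\end{proof}

\subsection{Finding an Optimal Nested Collection}\label{sec:graph}

Let $M=k^2(m+1)$. Then $M\ge\alpha$, and $0\le d(C)<M$ for every collection $C$ of $k$ edge sets. We define a directed graph $H$ with a vertex $v_i$ for every $v\in V$ and $i\in[k]$, and with three kinds of edges (see Figure~\ref{fig:H}):
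\begin{enumerate}
\item[(i)] a \emph{layer edge} $(u_i,v_i)$ of capacity $M-\alpha$, for every $(u,v)\in E$ and $i\in[k]$;
\item[(ii)] an \emph{overlap edge} $(u_i,v_j)$ of capacity $\beta$, for every $(u,v)\in E$ and $(i,j)\in P$;
\item[(iii)] a \emph{nesting edge} $(v_i,v_{i+1})$ of infinite capacity, for every $v\in V$ and $1\le i<k$.
\end{enumerate}
The algorithm computes a minimum-capacity $s_1$-$t_k$ cut $\delta(Z)$ in $H$, and returns $(\delta(S_1),\dots,\delta(S_k))$, where $S_i=\{v\in V:v_i\in Z\}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,
  vtx/.style={circle,draw,inner sep=1pt,minimum size=7mm},
  src/.style={vtx,fill=black!20}]
\node[src] (s1) at (0,0)     {$s_1$};
\node[vtx] (v1) at (3.5,0)   {$v_1$};
\node[vtx] (t1) at (7,0)     {$t_1$};
\node[src] (s2) at (0,1.4)   {$s_2$};
\node[vtx] (v2) at (3.5,1.4) {$v_2$};
\node[vtx] (t2) at (7,1.4)   {$t_2$};
\node[src] (s3) at (0,2.8)   {$s_3$};
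\node[src] (v3) at (3.5,2.8) {$v_3$};
\node[vtx] (t3) at (7,2.8)   {$t_3$};
\foreach \x/\y in {v1/t1,v2/t2,s3/v3} \draw[->] (\x) -- (\y);
\foreach \x/\y in {s1/v1,s2/v2,v3/t3} \draw[->,red,very thick] (\x) -- (\y);
\foreach \x/\y in {s1/v3,s2/v3,v1/t2,v1/t3,v2/t3} \draw[->,dashed,gray] (\x) -- (\y);
\draw[->,dashed,red,very thick] (s1) -- (v2);
\foreach \x/\y in {s1/s2,s2/s3,v1/v2,v2/v3,t1/t2,t2/t3} \draw[->,dotted,thick] (\x) -- (\y);
\end{tikzpicture}
\caption{The graph $H$ for the path $s\to v\to t$, with $k=3$ and $d=\dsum$. Layer edges are solid, overlap edges dashed, and nesting edges dotted. The shaded set $Z$ selects the cut $\{(s,v)\}$ twice and the cut $\{(v,t)\}$ once, a collection of diversity $4$. The edges of $\delta(Z)$, in red, have total capacity $3(M-2)+2=3M-4$.}
\label{fig:H}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be any set of vertices of $H$, and put $S_i=\{v\in V:v_i\in Z\}$. The sets $S_1,\dots,S_k$ form a chain exactly when $s_1\in Z$, $t_k\notin Z$ and no nesting edge leaves $Z$. So chains correspond bijectively to the source sides of $s_1$-$t_k$ cuts of finite capacity.

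Take such a set $Z$, with nested collection $C=(X_1,\dots,X_k)$. In layer $i$, exactly $|X_i|$ layer edges leave $Z$. For $(i,j)\in P$, exactly $|X_i\cap X_j|$ overlap edges from layer $i$ to layer $j$ leave $Z$, by~\eqref{eq:key}. By~\eqref{eq:overlap}, the capacity of $\delta(Z)$ is therefore
\begin{equation}\label{eq:cap}
(M-\alpha)\sum_{i=1}^k|X_i|+\beta\sum_{(i,j)\in P}|X_i\cap X_j|
\;=\;M\sum_{i=1}^k|X_i|-d(C).
\end{equation}

Now let $C=(X_1,\dots,X_k)$ be the output of the algorithm, which minimizes~\eqref{eq:cap} over all nested collections. Let $C^*$ be a nested optimal solution, as given by Corollary~\ref{cor:nest}. Comparing the two,
\[
M\sum_{i=1}^k|X_i|-d(C)\;\le\;Mk\lambda-d(C^*),
\qquad\text{so}\qquad
M\sum_{i=1}^k\bigl(|X_i|-\lambda\bigr)\;\le\;d(C)-d(C^*)\;<\;M .
\]
The terms $|X_i|-\lambda$ are nonnegative integers, so they all vanish. Thus every $X_i$ is a mincut and $d(C)\ge d(C^*)$, which means that $C$ is optimal.

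It remains to bound the running time. The value~\eqref{eq:cap} never exceeds $kmM$, so we may use $kmM+1$ in place of the infinite capacities. All capacities are then nonnegative integers bounded by a polynomial in $k$ and $m$. The graph $H$ has $kn$ vertices and $O(k^2m+kn)$ edges, and both building it and reading off the output take time linear in its size. Theorem~\ref{thm:mincut} gives the bound $O(k^2m+k^3n^3)$.
\end{proof}

\section{An Extension to Weighted Graphs}\label{sec:weighted}

Following~\cite{DDFGM26}, give every edge $e$ an integer capacity $c(e)\ge1$ and an integer weight $\ell(e)\ge1$, and extend $c$ and $\ell$ additively to edge sets. A mincut is now an $s$-$t$ cut $X$ of minimum capacity $c(X)=\lambda$, and the measures are $\sum_{i<j}\ell(X_i\triangle X_j)$ and $\ell(X_1\cup\dots\cup X_k)$. Mincuts may now differ in cardinality. This setting is therefore outside the results of~\cite{BLS23,BLS25,IMMS25} as stated, which require all solutions to have the same size.

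\begin{theorem}
Theorem~\ref{thm:main} also holds for graphs with capacities $c$ and weights $\ell$.
\end{theorem}

\begin{proof}
In the proof of Proposition~\ref{prop:nest}, keep the same balls and replace~\eqref{eq:count} by
\[
k\lambda\le\sum_{i=1}^kc(\delta(S_i))=\sum_{e\in E}c(e)\mu_e(\hat C)\le\sum_{e\in E}c(e)\mu_e(C)=k\lambda .
\]
Since $c$ is positive, the conclusion is the same. The terms of~\eqref{eq:mult} acquire a factor $\ell(e)$, so Corollary~\ref{cor:nest} still holds. Lemma~\ref{lem:overlap} holds with $\ell(\cdot)$ in place of $|\cdot|$, because its proof uses only additivity.

Let $M=k^2(\ell(E)+1)$, so that again $0\le d(C)<M$. Give the layer edges arising from $e$ the capacity $Mc(e)-\alpha\ell(e)\ge0$, the overlap edges arising from $e$ the capacity $\beta\ell(e)$, and the nesting edges the capacity $kMc(E)+1$. Then~\eqref{eq:cap} becomes $M\sum_ic(X_i)-d(C)$, and the comparison with $C^*$ goes through with the nonnegative integers $c(X_i)-\lambda$. The size of $H$ is unchanged, and its capacities have polynomial encoding length.
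\end{proof}

\section{Concluding remarks}

For the pairwise-sum and coverage measures, finding $k$ diverse mincuts reduces directly to finding one minimum cut. The reduction uses two properties of the measure. It depends only on edge multiplicities, and on nested collections it is linear in the sizes and pairwise overlaps of the cuts, with no overlap rewarded. The minimum pairwise Hamming distance already lacks the first property, and maximizing it is NP-hard even for $k=3$~\cite{BLS23}. We have not revisited that result, nor the algorithm of~\cite{BLS23} for disjoint mincuts. For $\dsum$ our graph has $\binom k2m$ overlap edges, and it would be interesting to reach the almost-linear dependence on $km$ of~\cite{IMMS25} by an equally short argument.

\begin{thebibliography}{10}

\bibitem{AHO04}
R.~K. Ahuja, D.~S. Hochbaum, and J.~B. Orlin.
A cut-based algorithm for the nonlinear dual of the minimum cost network flow problem.
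\emph{Algorithmica}, 39:189--208, 2004.

\bibitem{BLS23}
M.~de Berg, A.~L\'opez Mart\'inez, and F.~Spieksma.
Finding diverse minimum $s$-$t$ cuts.
In \emph{Proc.\ ISAAC 2023}, LIPIcs 283, 24:1--24:17. Full version: arXiv:2303.07290.

\bibitem{BLS25}
M.~de Berg, A.~L\'opez Mart\'inez, and F.~Spieksma.
Finding diverse solutions in combinatorial problems with a distributive lattice structure.
In \emph{Proc.\ ISAAC 2025}, LIPIcs 359, article 11. arXiv:2504.02369.

\bibitem{DDFGM26}
K.~Dehaleesan, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and L.~Morelle.
An FPT algorithm for diverse minimum $s$--$t$ cuts.
In \emph{Proc.\ ESA 2026}, LIPIcs 388, article 148. arXiv:2607.03266.

\bibitem{EB26}
F.~Engelhardt and C.~B\"using.
Diversity of solutions in mathematical optimisation.
arXiv:2612.05578, 2026.

\bibitem{GT88}
A.~V. Goldberg and R.~E. Tarjan.
A new approach to the maximum-flow problem.
\emph{Journal of the ACM}, 35(4):921--940, 1988.

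\bibitem{Ish03}
H.~Ishikawa.
Exact optimization for Markov random fields with convex priors.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 25(10):1333--1336, 2003.

\bibitem{IMMS25}
Y.~Iwamasa, T.~Matsuda, S.~Morihira, and H.~Sumita.
A general framework for finding diverse solutions via network flow and its applications.
In \emph{Proc.\ ISAAC 2025}, LIPIcs 359, 41:1--41:15. Full version: arXiv:2504.17633.

\bibitem{PQ80}
J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications.
\emph{Mathematical Programming Study}, 13:8--16, 1980.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}
\end{document}
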